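# $tt^*$ Geometry on the Moduli Space of Flat Tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the vacuum geometry of 3d $\mathcal N=2$ and 4d $\mathcal N=1$ gauge theories on a flat torus $T^d$, letting the torus vary together with the flavor parameters. On a fixed torus the Berry connection is known to be a generalized monopole in $3r$ dimensions, where $r$ is the flavor rank. We show that it extends to a generalized monopole in $3(r+d)$ dimensions, whose new Higgs fields are given by the CFIV index. The extended equations govern the dependence on the shape and size of the torus, and they are strictly stronger than the known ones even on a single torus. In 3 dimensions they give an exact formula for the Berry curvature on the $\tau$-plane, constrain the spectral curve, and yield a sum rule for the CFIV index in each vacuum. In 4 dimensions they force the monopole to be a critical point of $\int\mathrm{Tr}\,\Phi^2$ on its moduli space.

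## 1 Introduction

The ground states of a supersymmetric theory on a flat torus form a bundle over the space of couplings. With four supercharges its Berry connection obeys differential equations, which in 2 dimensions are the $tt^*$ equations [2]. Cecotti, Gaiotto and Vafa [1] found their counterpart for 3d theories on $T^2$ and 4d theories on $T^3$: for a flavor group of rank $r$, the connection is a generalized monopole on $(T^2\times\mathbb R)^r$ or $T^{3r}$. The same equations had been found in quantum mechanics by Sonner and Tong [3]. The solutions with $r=1$ are now classified by algebraic data [4,5], and their relation to the cohomology of the supercharges has been developed in [6,7,8].

In these equations the torus is fixed, and in [1] it is mostly rectangular. Two questions remain. The first is how the geometry depends on the torus. The Berry connection in the metric directions can be defined [9], but we know of no $tt^*$ equation for it above 2 dimensions. The second is which monopoles come from field theories, since monopoles occur in hyperkähler families while a field theory produces just one.

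We answer the first question and obtain necessary conditions for the second. Describe the torus by a basis $\vec b^a\in\mathbb R^3$ of its momentum lattice. Our main result is that *the generalized monopole equations hold with the $\vec b^a$ adjoined to the flavor parameters*. The equations of [1] are the components along a slice of constant $\vec b^a$.

The Higgs fields combine into a vector $\vec q$, whose components along the torus are the CFIV indices [10] considered in §9 of [1]. On each fixed torus we find the additional equations
$$\vec D_f\cdot\vec q=2\Phi_f,\qquad \vec D_f\times\vec q=i[\vec q,\Phi_f].$$
They play the role of the equations for the CFIV index in 2d [10,11]. We also exhibit periodic monopoles which do not extend to solutions of the enlarged system.

Treating Kaluza–Klein momentum as a flavor charge is a familiar idea, which underlies the fibering operator of Closset, Kim and Willett [12]. For Wess–Zumino models it reduces the enlarged monopole equations to those of [3]. For gauge theories it is not enough. Translations do not commute with gauge transformations, so the naive derivative with respect to $\vec b^a$ does not preserve the Gauss law. We construct a derivative which does, including in the presence of Chern–Simons terms.

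Section 2 reviews the geometry on a fixed torus. In section 3 we derive the extended equations in the canonical formalism, under assumptions stated there. Section 4 contains their consequences in 3 dimensions, section 5 gives examples, and section 6 treats 4 dimensions. Two computations are left to the appendices.

## 2 Review of $tt^*$ geometry on a fixed torus

Space is $T^d$, $d=2,3$, with angles $\theta^a$ of period $2\pi$ and periodic fermions. The mode $e^{in_a\theta^a}$ has momentum $n_a\vec b^a$, where the $\vec b^a\in\mathbb R^3$ are linearly independent. Let $\Delta$ be the $d$-volume they span. Let $\vec e_a$ be the dual basis of their span, so that the cycles of the torus are the vectors $2\pi\vec e_a$. For $d=2$ let $\vec\nu=\vec b^1\times\vec b^2/\Delta$.

The Wilson lines $x^f_a$ and the real mass $\sigma^f$ of each $U(1)$ flavor symmetry form a triplet
$$\vec m^f=x^f_a\,\vec b^a+\sigma^f\vec\nu .\tag{2.1}$$
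Terms containing $\vec\nu$ are absent for $d=3$. Topological symmetries count as flavor symmetries.

Consider a bundle over a space of triplets $\vec m^I$, with a unitary connection $D$ and Hermitian Higgs fields $\Phi_I$. The generalized monopole equations are
$$[D_{Ii},D_{Jj}]=-i\epsilon_{ijk}D_{Jk}\Phi_I-\delta_{ij}[\Phi_I,\Phi_J],\qquad D_{Ii}\Phi_J=D_{Ji}\Phi_I .\tag{2.2}$$
The result of [1] is (2.2) with $I,J$ running over flavor indices.

Write $\vec\gamma$ for the Pauli matrices and define the Lax operators
$$\mathcal L_I^\beta=(\vec\gamma\cdot\vec D_I+\Phi_I)_1{}^\beta,\qquad\text{that is,}\qquad \mathcal L^1_I=D_{I3}+\Phi_I,\quad \mathcal L^2_I=D_{I1}-iD_{I2}.\tag{2.3}$$
They commute by (2.2). Conversely, the Hermitian and anti-Hermitian parts of $[\mathcal L^1_I,\mathcal L^\beta_J]=0$ are the equations (2.2) with $i=3$. So (2.2) is equivalent to commutativity in every oriented orthonormal frame.

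We recall how commutativity arises, following [6,7,8]. The supercharges form a doublet with
$$\{\mathsf Q_\alpha,\mathsf Q_\beta\}=0,\qquad \{\mathsf Q_\alpha,\mathsf Q^\dagger_\beta\}=\big(H+\vec\gamma\cdot(\vec b^aJ_a+\vec m^fJ_f)\big)_\alpha{}^\beta ,$$
where $J_a$ and $J_f$ are the quantized momenta and flavor charges. We work with gauge invariant states on which all the $J$'s vanish, so that $\{\mathsf Q_1,\mathsf Q_1^\dagger\}=H$. Let $\mathsf P$ project onto the vacua.

Suppose this space of states carries a unitary connection $\nabla$ and Hermitian operators $\hat\Phi_I$ whose Lax operators satisfy
$$[\hat{\mathcal L},\mathsf Q_1]=0,\qquad [\hat{\mathcal L},\hat{\mathcal L}']=\{\mathsf Q_1,\,\cdot\,\}.\tag{2.4}$$
The image of $(1-\mathsf P)\hat{\mathcal L}\mathsf P$ is $\mathsf Q_1$-closed and orthogonal to the vacua. If there is a gap it is therefore $\mathsf Q_1$-exact, and it stays exact after applying $\hat{\mathcal L}'$. Hence
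$$[\mathsf P\hat{\mathcal L}\mathsf P,\mathsf P\hat{\mathcal L}'\mathsf P]=\mathsf P[\hat{\mathcal L},\hat{\mathcal L}']\mathsf P=0 .$$
If $\nabla$ and $\hat\Phi_I$ are covariant under rotations of $\mathbb R^3$, it follows that $D=\mathsf P\nabla\mathsf P$ and $\Phi_I=\mathsf P\hat\Phi_I\mathsf P$ solve (2.2).

## 3 Extended $tt^*$ geometry

### 3.1 The parameter space

From now on $\vec m^I=(\vec b^a,\vec m^f)$. The group $\Gamma=SL(d,\mathbb Z)\ltimes\mathbb Z^{dr}$ of large diffeomorphisms and large flavor gauge transformations acts linearly on the index $I$.

We consider any gauge theory with chiral multiplets in a linear representation and a superpotential $W$. For $d=2$ we allow arbitrary Chern–Simons terms. We make the two assumptions usual in $tt^*$ geometry.

1. In the region of parameters considered, zero is an isolated eigenvalue of $H$ of constant finite multiplicity, and $\mathsf P$ is smooth.
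2. The canonical operator identities survive regularization, up to renormalization of the couplings. In particular, the gauge and flavor symmetries have no anomalies involving the dynamical gauge fields.

We do not attempt a constructive justification of the second assumption. Background counterterms [9] and 4d 't Hooft anomalies [1, §8] contribute multiples of the identity, which we do not track. When they are present, our statements apply to the traceless parts of the curvature and Higgs fields.

We claim that *the vacuum bundle carries a unitary connection and $r+d$ Higgs fields, covariant under $\Gamma$ and rotations, which solve (2.2) for all $I,J$.* Along flavor parameters and along strains of the torus, this connection is the ordinary Berry connection.

### 3.2 The supercharges

Let $\int$ denote the average over the $\theta^a$. Combine the gauge field and the 3d adjoint scalar into $\vec A=A_a\vec b^a+\sigma\vec\nu$, and set
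$$\vec X=-i\vec b^a\partial_{\theta^a}+\vec A+\vec m^fT_f .$$
States are functionals of $\vec A,\phi,\bar\phi$ and of the fermions $\lambda_\alpha,\psi_\alpha$. The adjoints of the fermions are $\bar\lambda^\alpha=\delta/\delta\lambda_\alpha$ and $\bar\psi^\alpha=\delta/\delta\psi_\alpha$.

The supercharges are those of gauged $\mathcal N=4$ quantum mechanics (see e.g. [13]), with $\theta$ as a continuous index:
$$\begin{aligned}\mathsf Q_\alpha={}&g\sqrt\Delta\int\lambda_\beta\Big[\vec\gamma\cdot\Big(\vec{\mathcal D}+\frac{\delta h}{\delta\vec A}\Big)+U+\bar\phi T\phi\Big]_\alpha^{\ \beta}\\&+\int\Big[\psi_\alpha\frac{\delta}{\delta\bar\phi}+(\vec\gamma\psi)_\alpha\cdot\vec X\phi+\epsilon_{\alpha\beta}\,\partial W\,\bar\psi^\beta\Big].\end{aligned}\tag{3.1}$$
Here $T$ denotes the gauge generators and $\vec{\mathcal D}=\delta/\delta\vec A-i\mathcal A$. The functional $h$ supplies the magnetic field. It is a constant multiple of the Chern–Simons functional of $A_a$ for $d=3$, and of $\int\mathrm{Tr}\,\sigma F_{12}$ for $d=2$. The constant is proportional to $1/g^2$, and its value will not matter.

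The terms $\mathcal A$ and $U$ encode the 3d Chern–Simons levels, which form an invariant bilinear form $K$ on the gauge and flavor algebras. With $y_a=(A_a,x_a^f)$ and $\varsigma=(\sigma,\sigma^f)$, we take
$$\begin{gathered}\mathcal A=2\pi\int\Big[\tfrac12K(y_1,dy_2)-\tfrac12K(y_2,dy_1)+K(\varsigma,\varsigma)\frac{\omega}{\Delta}\Big],\qquad \omega=\tfrac12\vec\nu\cdot(\vec e_a\times d\vec b^a),\\ U=\frac{2\pi}{\Delta}K(\varsigma,T),\qquad U_f=\frac{2\pi}{\Delta}\int K(\varsigma,T_f),\qquad U_a=-\frac{2\pi}{\Delta}\int K(\varsigma,y_a).\end{gathered}\tag{3.2}$$
On a fixed torus these are the standard couplings. The term in $\omega$ and the components $U_a$ extend them to varying $\vec b^a$.

Denote all the triplets $(\vec m^I,\vec A(\theta))$ by $\vec Y^M$. In appendix A we show that $(d-i\mathcal A,U_M)$ is an abelian solution of (2.2) on the space of the $\vec Y^M$.

We hold $W$ and the coefficient of $h$ fixed. At constant volume this means that all physical couplings are fixed. When the volume changes it prescribes how the superpotential couplings scale. Such couplings do not affect the geometry on a given torus [1, §2].

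### 3.3 Derivation of the extended equations

Call a complex vector field $v$ on the space of the $\vec Y^M$ *admissible* if it annihilates every $Y^M_1-iY^M_2$. For such $v$ define
$$\mathsf L(v)=e^{-\mathsf h}\Big(v-i\mathcal A(v)+\sum_MU_M\,v(Y^M_3)\Big)e^{\mathsf h},\qquad \mathsf h=h+\int\bar\phi X_3\phi .\tag{3.3}$$
The Lax operators of the abelian monopole $(\mathcal A,U)$ commute, so $[\mathsf L(v),\mathsf L(v')]=\mathsf L([v,v'])$. For $\alpha=1$ the second line of (3.1) is
$$\mathsf Q_{\rm mat}=e^{-\mathsf h}\int\Big[\psi_1\frac{\delta}{\delta\bar\phi}+\psi_2(X_1-iX_2)\phi+\partial W\,\bar\psi^2\Big]e^{\mathsf h}.$$
It commutes with every $\mathsf L(v)$, because $v$ annihilates $X_1-iX_2$.

Let $N=\int\lambda_\beta\bar\lambda^\beta$ and $\delta^\beta=(\vec\gamma\cdot\delta/\delta\vec A)_1{}^\beta$. Then
$$\mathsf Q_1=\Delta^{N/2}\,\mathsf Q'\,\Delta^{-N/2},\qquad \mathsf Q'=g\int\lambda_\beta\,\mathsf L(\delta^\beta)+\mathsf Q_{\rm mat}.\tag{3.4}$$
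(In 4d a rescaling of the gauginos shifts $1/g^2$ through an anomaly [14]. The coefficient of $h$ which we hold fixed is the one in $\mathsf Q'$.)

Identify $(\gamma_j\lambda)_1$ with the one-form $dA_j$ along the space of fields. Since $(\gamma_1\lambda)_1-i(\gamma_2\lambda)_1=0$, states become differential forms modulo $d(A_1-iA_2)$. The first term of $\mathsf Q'$ is $g$ times the exterior derivative coupled to the flat connection $\mathsf L$.

Any admissible $v$ which projects to the parameter space acts on these forms by a covariant Lie derivative $L_v$. Cartan's identities give
$$[L_v,\mathsf Q']=0,\qquad[L_v,L_{v'}]=L_{[v,v']},\qquad L_v=g^{-1}\{\mathsf Q',\iota_v\}\ \text{ if $v$ projects to zero}.\tag{3.5}$$

It remains to choose lifts of $\partial/\partial\vec m^I$ which respect the Gauss law. We take $\vec v_f=\partial/\partial\vec m^f$ and
$$\vec v_a=\frac{\partial}{\partial\vec b^a}\Big|_{\vec A}+\int A_a\frac{\delta}{\delta\vec A}\;=\;\frac{\partial}{\partial\vec b^a}\Big|_{A_c,\sigma}+\vec\nu\,(\vec e_a\cdot\vec e_c)\int\sigma\frac{\delta}{\delta A_c}.\tag{3.6}$$
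The first expression shows that $v_I^\beta=(\vec\gamma\cdot\vec v_I)_1{}^\beta$ is admissible. The second shows that $\vec v_a$ is gauge invariant and preserves the measure $\prod dA_a\,d\sigma$.

The second expression also gives $\vec v_ah=0$. For $d=3$ this is immediate. For $d=2$, a shift of $A_c$ by a constant multiple of $\sigma$ changes $\mathrm{Tr}\,\sigma F_{12}$ by a total derivative.

Now define
$$\hat{\mathcal L}^\beta_I=\Delta^{N/2}L_{v^\beta_I}\Delta^{-N/2}.$$
These operators are gauge invariant and commute with the $J$'s. Each bracket $[v_I^\alpha,v_J^\beta]$ is gauge invariant and projects to zero. So (3.5) gives (2.4) on the physical states.

We must still check that the $\hat{\mathcal L}$ have the form (2.3), with a unitary connection and Hermitian Higgs fields. From $v_a^\beta(A_j)=(\gamma_j)_1{}^\beta\,\vec e_a\cdot\vec A$ we get
$$L_{v_a^\beta}=\mathsf L(v_a^\beta)+\int(\vec\gamma\cdot\vec e_a\,\lambda)_1\,\bar\lambda^\beta .$$
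Introduce the Hermitian operator $\vec s=\frac12\int(\vec\gamma\lambda)_\beta\bar\lambda^\beta$, so that $\int\lambda_\alpha\bar\lambda^\beta=(\frac12N+\vec\gamma\cdot\vec s)_\alpha{}^\beta$. The fermion bilinear is then the $(1,\beta)$ entry of
$$(\vec\gamma\cdot\vec e_a)(\tfrac12N+\vec\gamma\cdot\vec s)=\tfrac12N\,\vec\gamma\cdot\vec e_a+i\vec\gamma\cdot(\vec e_a\times\vec s)+\vec e_a\cdot\vec s .$$
The first term would spoil unitarity. It is cancelled by the conjugation with $\Delta^{N/2}$, because $\partial\log\Delta/\partial\vec b^a=\vec e_a$. What is left has the form (2.3), with
$$\begin{aligned}\vec\nabla_f&=\vec v_f-i\mathcal A(\vec v_f),&\hat\Phi_f&=\int\bar\phi T_f\phi+U_f,\\ \vec\nabla_a&=\vec v_a-i\mathcal A(\vec v_a)+i\,\vec e_a\times\vec s,&\hat\Phi_a&=\int\bar\phi(-i\partial_{\theta^a}+A_a)\phi+\vec e_a\cdot\vec s-x^f_aU_f .\end{aligned}\tag{3.7}$$
Here $\nabla$ is unitary, the $\hat\Phi_I$ are Hermitian, and both are covariant under rotations and under $\Gamma$. By section 2, their projections solve (2.2).

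Finally, consider a strain $\delta\vec b^a=S\vec b^a$, with $S$ a symmetric endomorphism of the span of the $\vec b^a$. Then $\delta\vec b^a\times\vec e_a=0$, so the terms in $\omega$ and $\vec e_a\times\vec s$ drop out, while $A_a$ and $\sigma$ are held fixed. In these directions $D$ is the ordinary Berry connection. This establishes the claim.

### 3.4 Rotations and the CFIV index

Rotations act on the parameters through the vector fields $\vec V=\vec m^I\times\vec\partial_I$. In appendix B we show that their generators on the vacuum bundle are
$$\vec{\mathcal R}=D_{\vec V}+i\vec q,\qquad \vec q\equiv\vec m^I\Phi_I .\tag{3.8}$$
The vector $\vec q$ is $\Gamma$-invariant, and hence periodic in the Wilson lines. For $d=2$ its normal component is $\sigma^f\Phi_f$.

By (3.7), the components of $\vec q$ along the torus are the vacuum matrix elements of $\int\bar\phi\vec X\phi+\vec s$. This is half the integrated spatial R-current, which is the CFIV index of [1, §9.1]. The choice of R-charges is immaterial, by (B.2). In the sign convention of [1], the index for a cycle with unit tangent $\hat\ell$ is $Q=-\hat\ell\cdot\vec q$.

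Rotations preserve $\Phi_J$ and $D$. Writing $F$ for the curvature, this means
$$D_{\vec V}\Phi_J+i[\vec q,\Phi_J]=0,\qquad F(V_k,\partial_{Jj})=iD_{Jj}q_k .$$
The second equation of (2.2) gives $D_{\vec V}\Phi_J=-\vec D_J\times\vec q$. The first gives
$$\sum_kF(V_k,\partial_{Jk})=-2i\,\vec m^I\cdot\vec D_J\Phi_I=-2i(\vec D_J\cdot\vec q-3\Phi_J).$$
Comparing, we obtain for every $J$
$$\vec D_J\cdot\vec q=2\Phi_J,\qquad\vec D_J\times\vec q=i[\vec q,\Phi_J].\tag{3.9}$$
In particular $\vec m^I\cdot\vec D_I\Phi_J=-\Phi_J$. Thus $\vec q$ is covariantly constant under a common rescaling of all the $\vec m^I$.

For a flavor index $J$, the equations (3.9) live on a single torus. Take $r=1$ and drop the index. Taking the curl of the second equation and using (2.2), we find
$$\vec D^2\,\vec q-[\Phi,[\Phi,\vec q\,]]=2\vec D\Phi .\tag{3.10}$$
If two solutions have a bounded difference $\vec\delta$, then $\mathrm{Tr}\,\vec\delta^{\,2}$ is bounded and has Laplacian $2|D\vec\delta|^2+2|[\Phi,\vec\delta]|^2$. A bounded subharmonic function on $T^3$ or $T^2\times\mathbb R$, with finitely many points removed, is constant. So for an irreducible monopole $\vec\delta$ is a constant multiple of the identity.

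In this sense the monopole determines its CFIV index. Since $\Phi_a=\vec e_a\cdot\vec q-x_a\Phi$, the mixed components of (2.2) then form a closed first order evolution equation for the monopole in the moduli of the torus.

## 4 Extended $tt^*$ geometry in 3 dimensions

This section uses only (2.2), (3.8) and covariance under $\Gamma$.

### 4.1 The Berry curvature on the $\tau$-plane

Let the torus lie in the $(1,2)$ plane. The two shears
$$S=m^I_1\partial_{I1}-m^I_2\partial_{I2},\qquad S'=m^I_2\partial_{I1}+m^I_1\partial_{I2}$$
fix the area, the Wilson lines and the real masses. On the $\tau$-plane they are orthogonal vectors of hyperbolic length 2.

States on the moduli space of tori are rotation invariant sections, on which $D_{V_3}=-iq_3$. Since $[S,S']=2V_3$, the Berry curvature on the moduli space is $\mathcal F(S,S')=F(S,S')-2iq_3$. From (2.2),
$$F(S,S')=-i\sum_{j=1,2}m^J_jD_{J3}\,q_j-2[q_1,q_2].$$
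The curl equation in (3.9) turns the sum into $\sum_{j=1,2}m^J_jD_{Jj}q_3-2i[q_1,q_2]$. By scale invariance the first term equals $-\sigma^fD_{\sigma^f}q_3$. Using $q_3=\sigma^f\Phi_f$, we arrive at
$$\mathcal F(S,S')=i\big(\sigma^f\sigma^gD_{\sigma^f}\Phi_g-\sigma^f\Phi_f\big)-4[q_1,q_2].\tag{4.1}$$

This curvature is the non-abelian form of the Hall viscosity [15], and (4.1) gives it exactly at any area. If the theory is gapped at zero real masses, only the commutator of the two CFIV indices remains there. The determinant of the vacuum bundle is then flat over the $\tau$-plane.

### 4.2 Dehn twists and the spectral manifold

Fix $\vec b^1=(0,0,b)$. Let $p$ and $p'$ run over the remaining indices $2,f$, and set
$$w^p=m^p_1-im^p_2,\qquad t^p=m^p_3 .$$
The shifts $t^p\to t^p+b$ belong to $\Gamma$. For $p=f$ they are large gauge transformations, and for $p=2$ the shift is a Dehn twist.

We assume that the gap closes only above a complex hypersurface in $w$-space. Away from it, the $\mathcal L^1_p$ define a flat connection on the torus of the $t^p$. Choose a solution of
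$$\mathcal L^1_p\chi=0,\qquad\chi\big|_{t^p+b}=\pi_p\,\chi .$$
The $\pi_p$ are holomorphic in $w$, since the $\mathcal L^2$ commute with the $\mathcal L^1$. The $\pi_f$ are the spectral data of [1, §4.2]. We work where the joint eigenvalue $(\pi_f)$ is simple, so that it determines $\chi$ up to scale, and hence determines $\pi_2$.

By (2.2), the operator $G_{pp'}\equiv[D_{w^p},\mathcal L^1_{p'}]=2D_{w^p}\Phi_{p'}$ is symmetric in $p,p'$. Let $\chi^\vee$ be the dual solution, normalized by $\chi^\vee\chi=1$. Then
$$\partial_{t^{p'}}\big(\chi^\vee D_{w^p}\chi\big)=-\chi^\vee G_{pp'}\chi .$$
The function being differentiated shifts by $\partial_{w^p}\log\pi_{p'}$ over one period. Hence $\partial_{w^p}\log\pi_{p'}$ is $-b$ times the average of $\chi^\vee G_{pp'}\chi$ over the $t$-torus, and is symmetric.

Rotation about the third axis multiplies all the $w^p$ by a common phase and preserves the $\pi_p$. Being holomorphic, the $\pi_p$ depend only on the ratios $u^f=w^f/w^2$. The symmetry just proved now reads
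$$d\log\pi_2=-u^f\,d\log\pi_f .\tag{4.2}$$
Equivalently, for a local function $\mathcal W$,
$$\log\pi_f=2\pi i\,\partial_f\mathcal W,\qquad\log\pi_2=2\pi i\,(\mathcal W-u^f\partial_f\mathcal W).$$
This is the formula for the fibering operator of [12]. Up to a locally constant factor, that operator is therefore the holonomy of the $tt^*$ Lax connection along a Dehn twist, for a torus of any size.

The spectral manifold has coordinates $z_f=e^{2\pi iu^f}$ and $\pi_f$. The element $\vec m^f\to\vec m^f+\vec b^2$ of $\Gamma$ sends $u^f\to u^f+1$ and $t^f\to t^f+t^2$. It therefore sends $|\pi_2|\to|\pi_2/\pi_f|$. So the function
$$\mathcal V=\log|\pi_2|+\mathrm{Re}\,u^f\,\log|\pi_f|$$
is single valued on the part of the spectral manifold considered. By (4.2),
$$2\pi\,d\mathcal V=\sum_f\big(\log|\pi_f|\,d\arg z_f-\log|z_f|\,d\arg\pi_f\big).\tag{4.3}$$

Hence *a periodic monopole extends only if the right hand side of (4.3) has no periods.* This is the real part of the $K_2$ condition, familiar from the study of twisted superpotentials [16]. Here it follows from the differential equations for the Berry connection.

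### 4.3 A sum rule for the CFIV index

Let $Q=-\vec e_2\cdot\vec q/|\vec e_2|$ be the index for the cycle of length $L=2\pi|\vec e_2|$. Write the area as $LR$, so that $R/L=1/(b|\vec e_2|)$.

We have $\vec e_2\cdot\vec q=\Phi_2+\mathrm{Re}\,u^f\,\Phi_f$. The equation for $\chi$ gives
$$\partial_{t^p}\log\|\chi\|=-\frac{\langle\chi|\Phi_p|\chi\rangle}{\langle\chi|\chi\rangle},$$
and the left hand side averages to $b^{-1}\log|\pi_p|$. Therefore
$$\overline{\frac{\langle\chi|Q|\chi\rangle}{\langle\chi|\chi\rangle}}=\frac RL\,\mathcal V .\tag{4.4}$$
The bar is the average over the twist $t^2$ of the torus and the Wilson lines $t^f$.

In [1, §9] the index was expected to grow linearly in $R$, and this was checked for a free chiral multiplet and at large masses. Equation (4.4) shows that its average in each vacuum is exactly linear, for all $R$ and all masses, and identifies the coefficient.

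For theories whose spectral curve is the A-polynomial of a knot complement, (4.3) is proportional to the variation of the hyperbolic volume [17]. This gives a relation between $tt^*$ geometry and three-manifolds of the kind sought in [1, §6.5].

## 5 Examples in 3 dimensions

### 5.1 The free chiral multiplet

Each mode is an oscillator with mass triplet $\vec p=\vec m+n_a\vec b^a$. It contributes a Dirac monopole, with
$$\Phi=\frac1{2|\vec p\,|},\qquad\Phi_a=\frac{n_a}{2|\vec p\,|},\qquad\vec q=\frac{\vec p}{2|\vec p\,|}.$$
We Poisson resum over the period lattice, with vectors $\vec\ell\in2\pi\mathbb Z\vec e_1+2\pi\mathbb Z\vec e_2$ of length $\ell$. Dropping the linear divergence of the $\ell=0$ term gives, for $\sigma\ne0$,
$$\begin{aligned}\Phi&=\frac{\rm Area}{4\pi}\Big[-|\sigma|+\sum_{\vec\ell\ne0}\frac{e^{-|\sigma|\ell}}{\ell}\cos(\vec\ell\cdot\vec m)\Big],\\ \vec q&=\sigma\Phi\,\vec\nu+\frac{\rm Area}{4\pi}\sum_{\vec\ell\ne0}\vec\ell\;\frac{(1+|\sigma|\ell)\,e^{-|\sigma|\ell}}{\ell^3}\sin(\vec\ell\cdot\vec m).\end{aligned}\tag{5.1}$$
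The $\ell=0$ term is the solution (3.2) at the level $K=-\frac12\mathrm{sign}\,\sigma$ of the parity anomaly. Differentiating term by term confirms (3.9).

For a rectangular torus, $\vec\ell=(kL,nR)$, the component $-q_1$ agrees term by term with the double Fourier series for the CFIV index in [1, §9.3]. That series was computed from the 2d $tt^*$ metric, so this is an independent check.

Averaging over the Wilson line around the cycle of length $R$ keeps the terms with $n=0$. With $x$ the remaining Wilson line,
$$\overline Q=-\frac RL\,\frac1{2\pi}\sum_{k\ge1}\frac{(1+kL|\sigma|)\,e^{-kL|\sigma|}}{k^2}\sin2\pi kx .$$
The sum is the Bloch–Wigner dilogarithm of $z=e^{-L|\sigma|+2\pi ix}$. This agrees with (4.3) and (4.4) for $\pi_f=1-z$.

### 5.2 Monopoles which do not extend

Consider the doubly periodic $SU(2)$ monopoles [4,5] with spectral curve
$$z+z^{-1}+\pi_f+\pi_f^{-1}=\kappa .\tag{5.2}$$
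The coefficient $\kappa\in\mathbb C$ is a modulus, and all these monopoles solve the equations of [1].

Suppose $\kappa\notin[-4,4]$. For every $z$ on the unit circle there is then exactly one root with $|\pi_f|>1$. These roots form a closed loop, along which the right hand side of (4.3) has period
$$\oint\log|\pi_f|\,d\arg z>0 .$$
The form is closed, so the loop can be moved off any discrete set of gapless points without changing the period.

None of these monopoles extends. In particular none is the vacuum geometry of a 3d gauge theory of the class above, with one flavor triplet turned on. This does not conflict with their appearance for defects in 5d theories [1, §6.3], where $\kappa$ belongs to a bulk multiplet.

## 6 Extended $tt^*$ geometry in 4 dimensions

### 6.1 The case of flavor symmetries

Take $r=1$, so that on a fixed torus we have a monopole on $T^3$ with Dirac singularities. We assume that $\vec q$ is bounded at the singularities, as it is for a massless chiral mode. We claim that *the monopole is a critical point of*
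$$\mathcal S=\int_{T^3}\mathrm{Tr}\,\Phi^2$$
*with respect to all square integrable deformations of the solution.*

For a variation $\delta\vec D=\vec a$, $\delta\Phi=\varphi$, the linearization of the Bogomolny equation is
$$\vec E(\vec a,\varphi)\equiv\vec D\times\vec a+i\big(\vec D\varphi+[\vec a,\Phi]\big)=0 .$$
For any square integrable pair with $\vec E$ integrable, (3.9) gives
$$2\int\mathrm{Tr}\,\Phi\varphi=-\int\mathrm{Tr}\,\vec q\cdot\vec D\varphi=i\int\mathrm{Tr}\,\vec q\cdot\vec E(\vec a,\varphi).\tag{6.1}$$
In the last step the terms in $\vec a$ cancel, because $i\vec D\times\vec q=[\Phi,\vec q\,]$. The boundary terms at the singularities vanish along a suitable sequence of shrinking spheres, by Cauchy–Schwarz. Setting $\vec E=0$ proves the claim.

This condition is never empty at a smooth point of a moduli space of positive dimension. Consider a family of solutions whose first two derivatives are square integrable, with first derivative $(\vec a,\varphi)$. Its second derivative has $\vec E=-2\vec M$, where $\vec M=\vec a\times\vec a+i[\vec a,\varphi]$. By (6.1),
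$$\ddot{\mathcal S}=2\int\mathrm{Tr}\,\varphi^2-2i\int\mathrm{Tr}\,\vec q\cdot\vec M .$$

Assemble $(i\varphi,\vec a)$ into a matrix valued quaternion $\mathbf a$, so that $\vec M=-\mathrm{Im}(\bar{\mathbf a}\mathbf a)$. In background gauge the tangent space to the moduli space is preserved by $\mathbf a\to\mathbf a u$ for unit quaternions $u$, and this sends $\vec M\to\bar u\vec Mu$. Summing over $u=1,\mathbf i,\mathbf j,\mathbf k$, the terms in $\vec M$ cancel and
$$\sum_u\ddot{\mathcal S}(\mathbf au)=2\|\mathbf a\|^2>0 .$$

So every quaternionic tangent line contains a direction with $\ddot{\mathcal S}>0$. The nearby monopoles in that direction are not critical, and admit no bounded solution of (3.9). The function $\mathcal S$ is the analogue of Hitchin's Morse function on the moduli space of Higgs bundles [18].

### 6.2 The case of 2-form symmetries

Each $U(1)$ gauge factor brings a further factor $T^3\times\mathbb R$ of parameters [1, §7.2]. These can be included as well. Let $\xi$ be the FI parameter times the volume, which enters (3.1) as $U=\xi$. Let the 2-form angles $B^a$ act as boundary conditions: in the sector without flux, states acquire the phase $e^{iB^a}$ when $\bar A_a\equiv\int A_a$ is shifted by 1. The gauge invariant derivative is $\nabla_{B^a}=\partial_{B^a}-i\bar A_a$.

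The Lax operators are $\hat{\mathcal L}_f^\beta$ together with
$$\hat{\mathcal L}^\beta_a+i\xi\,\delta_1^\beta\,\nabla_{B^a},\qquad\big(\partial_\xi+i\vec\gamma\cdot\vec b^a\,\nabla_{B^a}\big)_1{}^\beta ,\tag{6.2}$$
where $\hat{\mathcal L}_a$ is built from (3.7) without the terms in $\mathcal A$ and $U_f$.

Both commute with $\mathsf Q_1$, which does not contain $B^a$. Up to terms in $\partial_{B^a}$, the first is the operator of section 3.3 for the constant abelian monopole $U=\xi$. Up to the same terms, the second has components $\partial_\xi+\int A_3$ and $\int(A_1-iA_2)$. These commute with $\delta/\delta A_3+\xi$ and $\delta/\delta A_1-i\,\delta/\delta A_2$.

The only new commutator which is not obviously zero is the one between the two operators in (6.2). It equals
$$i\Big(\sum_j(\gamma_j)_1{}^\alpha(\gamma_j)_1{}^\beta-\delta_1^\alpha\delta_1^\beta\Big)\nabla_{B^a}=0 .$$
By section 2 the projected operators commute in every frame. At fixed $\vec b^a$ we recover the instanton equations of [1] and their hyperholomorphic generalizations. The first operator in (6.2) extends them over the moduli of $T^3$.

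## A Proof that (3.2) is an abelian monopole

The data (3.2) are bilinear and pointwise in $\theta$. It is enough to treat one triplet $\vec y=y_a\vec b^a+\varsigma\vec\nu$, with
$$U_y=\frac\varsigma\Delta,\qquad U_a=-\frac{y_a\varsigma}{\Delta}.$$
Set $\vec C_{MN}=\vec\partial_MU_N$. Equations (2.2) state that $\vec C$ is symmetric and that
$$d\mathcal A=\tfrac12\vec C_{MN}\cdot(d\vec Y^M\times d\vec Y^N).\tag{A.1}$$

We refer the index $M$ to the frame $\vec\partial_y$, $\vec v_a=\vec\partial_a+y_a\vec\partial_y$. The dual coframe is $\vec\eta=d\vec y-y_ad\vec b^a$, $d\vec b^a$. The derivatives we need are
$$\vec\partial_y\varsigma=\vec\nu,\quad\vec\partial_yy_c=\vec e_c,\quad\vec v_a\varsigma=0,\quad\vec v_ay_c=\varsigma(\vec e_a\cdot\vec e_c)\vec\nu,\quad\vec v_a\Delta=\Delta\vec e_a .$$
In this frame they give
$$\Delta\vec C_{yy}=\vec\nu,\qquad\Delta\vec C_{ya}=\Delta\vec C_{ay}=-\varsigma\vec e_a,\qquad\Delta\vec C_{ac}=-\varsigma^2(\vec e_a\cdot\vec e_c)\vec\nu ,$$
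which is symmetric.

At a given point choose $\vec\nu=(0,0,1)$. Put $\Omega_{ij}=db^a_i\,e_{aj}$ for $j=1,2$. Then
$$\omega=\tfrac12(\Omega_{21}-\Omega_{12}),\qquad\eta_j=b^a_j\,dy_a-\varsigma\,\Omega_{3j},\qquad\eta_3=d\varsigma .$$
The right hand side of (A.1), multiplied by $\Delta$, is
$$\begin{aligned}&\eta_1\wedge\eta_2+\varsigma\big(\eta_1\wedge\Omega_{32}-\eta_2\wedge\Omega_{31}+2\,d\varsigma\wedge\omega\big)-\varsigma^2\,\Omega_{1j}\wedge\Omega_{2j}\\&\qquad=\Delta\,dy_1\wedge dy_2+2\varsigma\,d\varsigma\wedge\omega-\varsigma^2\big(\Omega_{1j}\wedge\Omega_{2j}+\Omega_{31}\wedge\Omega_{32}\big).\end{aligned}$$
So (A.1) reduces to
$$\Delta\,d(\omega/\Delta)=-\Omega_{1j}\wedge\Omega_{2j}-\Omega_{31}\wedge\Omega_{32}.$$

For variations within the plane this follows from $d\Omega=\Omega\wedge\Omega$ and $d\log\Delta=\mathrm{tr}\,\Omega$. For normal variations $\vec b^a\to\vec b^a+\epsilon^a\vec\nu$ we may take the $\vec b^a$ orthonormal, since $\omega$ is invariant under constant orientation preserving changes of basis. To leading order $\omega=\frac12(\epsilon^2d\epsilon^1-\epsilon^1d\epsilon^2)$, which gives the last term. There are no mixed terms, because $\omega$ and $\Delta$ are even under reflection in the plane.

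## B Proof of (3.8)

Let $\vec s_\psi=\frac12\int(\vec\gamma\psi)_\beta\bar\psi^\beta$. The rotation generator under which (3.1) is a doublet is
$$\hat{\vec{\mathcal R}}=\vec m^I\times\vec\partial_I+\int\vec A\times\frac{\delta}{\delta\vec A}-i(\vec s+\vec s_\psi).$$
Write $\vec s_\parallel$ for the part of $\vec s$ along the torus, so that $\vec b^a\times(\vec e_a\times\vec s)=\vec s_\parallel-d\,\vec s$. On the rotation vector field we have $\omega=\vec\nu$, and so $\mathcal A=\vec\nu(\int\sigma U+\sigma^fU_f)$. From (3.7),
$$\hat{\vec{\mathcal R}}-\vec m^I\times\vec\nabla_I=i\big[(d-1)\vec s-\vec s_\parallel-\vec s_\psi\big]+\int\sigma\,\vec\nu\times\vec{\mathcal D}+i\vec\nu\Big(\int\sigma U+\sigma^fU_f\Big).\tag{B.1}$$

Let $\approx$ denote equality of vacuum matrix elements. Any anticommutator of $\mathsf Q_\alpha$ with a gauge invariant operator is $\approx0$. The traceless part of $\{\mathsf Q_\alpha,\int\bar\phi\,\bar\psi^\beta\}$ gives
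$$\vec s_\psi+\int\bar\phi\vec X\phi\approx0 .\tag{B.2}$$
The same holds with any charge matrix commuting with the gauge and flavor generators inserted. The left hand side is then half the integrated current of that rotation of the chiral multiplets.

For $d=3$, (B.1) and (B.2) give $i(\vec s+\int\bar\phi\vec X\phi)=i\vec m^I\hat\Phi_I$, as required.

For $d=2$ we also use
$$\frac{\{\mathsf Q_\alpha,\int\sigma\bar\lambda^\beta\}}{g\sqrt\Delta}=\Big[\int\sigma\Big(\vec\gamma\cdot\Big(\vec{\mathcal D}+\frac{\delta h}{\delta\vec A}\Big)+U+\bar\phi T\phi\Big)+(\vec\gamma\cdot\vec\nu)\big(\tfrac12N+\vec\gamma\cdot\vec s\big)\Big]_\alpha^{\ \beta}.$$
Take its trace, and the cross product of $\vec\nu$ with its vector part. The term in $h$ drops out of the latter, as in section 3.3, and we get
$$\int\sigma U+\int\bar\phi\,\sigma\phi+\vec\nu\cdot\vec s\approx0,\qquad\int\sigma\,\vec\nu\times\vec{\mathcal D}\approx i\vec s_\parallel .$$
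Substituting these and (B.2) into (B.1) leaves
$$i\Big[\int\bar\phi(\vec X-\sigma\vec\nu)\phi+\vec s_\parallel+\vec\nu\,\sigma^fU_f\Big]=i\,\vec m^I\hat\Phi_I ,$$
which is (3.8).
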